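\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{dsfont}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathds{R}}
\newcommand{\Z}{\mathds{Z}}
\newcommand{\Ex}{\mathds{E}}
\newcommand{\one}{\mathds{1}}
\newcommand{\Pexp}{\mathcal{P}_{\rm exp}}

\title[The Kawasaki Model with Attraction]{Global Evolution of States of the Continuum Kawasaki Model with Attraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study infinitely many point particles which hop in $\R^d$ and interact through a pair potential with a repulsive core and an attractive tail, such as the Lennard-Jones potential. The jump rates can then be exponentially large in the local number of particles. In every dimension, and at every density and temperature, we prove that the Fokker-Planck equation has a unique global solution in a class of states containing all sub-Poissonian ones, and that this solution is the law of a Markov process. For potentials of Lennard-Jones type, the evolution preserves Ruelle's superstability bound, so that the states obeying it remain sub-Poissonian. On the other hand, we show that attraction can drive a Poisson state out of the sub-Poissonian class instantly.
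\end{abstract}
\maketitle

\section{Introduction}

\subsection{Posing}

This paper deals with the Kawasaki model in the continuum. Infinitely many point particles hop in $\R^d$, and the rate of a jump contains the Boltzmann factor of the energy at its destination. The energy comes from a pair potential $\phi$. The equilibrium dynamics was constructed in \cite{KLR} for a wide class of potentials, the Lennard-Jones one included. That construction applies to almost every configuration of a given Gibbs state. It does not reach other initial states, such as a Gibbs state at another temperature, since these are as a rule singular with respect to the given one.

Away from equilibrium, the theory has been developed for repulsion, $\phi\geq 0$. The evolution of sub-Poissonian states was obtained in \cite{BKKK} on a bounded time interval, and by Bara\'nska and Kozitsky \cite{BK} for all times. Kozitsky and R\"ockner \cite{KR1} then constructed the underlying Markov process and proved uniqueness for the Fokker-Planck equation. In \cite{KR2} they treated an attraction induced by a second species, the potentials themselves being repulsive. All these works use the fact that the interaction can only slow the particles down. General existence theorems such as that of \cite{Pen} also require bounded rates.

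Once $\phi$ takes negative values, a cluster of $N$ particles creates a well into which other particles jump at a rate exponentially large in $N$. The estimates of \cite{BKKK,BK} then fail even for short times. It was pointed out in \cite{BK} that interaction in a conservative system might destroy the sub-Poissonian property or even lead to an explosion. Our aim is to decide what happens for the potentials used to describe real fluids, in which a repulsive core is followed by an attractive tail. We show that no explosion occurs and that Ruelle's superstability bound is preserved, whereas the sub-Poissonian property alone can be lost at once. To our knowledge, this is the first construction of the non-equilibrium Kawasaki dynamics with attractive forces and unbounded rates, even locally in time.

\subsection{Presenting the result}

The model is specified by the operator
\begin{equation}\label{L}
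(LF)(\gamma)=\sum_{x\in\gamma}\int_{\R^d}c(x,y,\gamma)\left[F(\gamma\setminus x\cup y)-F(\gamma)\right]dy,
\end{equation}
where $\gamma$ is a locally finite subset of $\R^d$ and
\begin{equation}\label{c}
c(x,y,\gamma)=a(x-y)e^{-E(y,\gamma\setminus x)},\qquad E(y,\gamma)=\sum_{z\in\gamma}\phi(y-z).
\end{equation}
The inverse temperature is included in $\phi$. A typical example is
\begin{equation}\label{LJ}
\phi(x)=\beta\left(|x|^{-12}-|x|^{-6}\right),\qquad d\leq 5,\quad \beta>0,
\end{equation}
taken without any cutoff. States are probability measures on configurations, and they should evolve according to the Fokker-Planck equation
\begin{equation}\label{FP}
\mu_t(F)=\mu_0(F)+\int_0^t\mu_s(LF)\,ds,\qquad \mu(F):=\int F\,d\mu .
\end{equation}

We assume that $a$ is integrable and that the core of $\phi$ outweighs its attractive part. Theorem \ref{T1} gives the existence and uniqueness of a global solution of (\ref{FP}), together with the corresponding Markov process. It also shows that the expected number of particles in a fixed volume grows at most like $\log t$. Theorem \ref{T2} bounds the correlation functions of $\mu_t$. For a potential like (\ref{LJ}), it says that Ruelle's bound holds at all times if it holds initially, which covers a sudden change of temperature. Theorem \ref{T3} shows that here Ruelle's bound cannot be replaced by the sub-Poissonian one.

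The main tool is a maximum principle. Divide the space into small cells. If a cell holds more particles than a suitable weighted sum over the cells around it, then it repels newcomers. Thus the fast jumps, however numerous, do not produce new peaks of the density. The argument uses neither energy estimates nor reversibility.

Several ingredients are classical. The comparison of the core with the tail on a grid of cells comes from the theory of thermodynamic stability \cite{Dob,RuB}, and singling out the most crowded region is the idea behind \cite{Ru}. The scheme of an a priori bound followed by a bound on the spread of perturbations goes back to \cite{Lan}, see also \cite{Fr}. For the latter step we count self-avoiding chains of disagreement in the basic coupling \cite{Lig}, in the spirit of \cite{Har,vdB}.

\section{Preliminaries and the Model}

\subsection{Configuration spaces}

Let $\Gamma$ be the space of locally finite subsets of $\R^d$ with its usual $\sigma$-field, and let $\Gamma_0$ consist of the finite ones. The Lebesgue-Poisson measure $\lambda$ on $\Gamma_0$ equals $dx_1\cdots dx_N/N!$ on $N$-point configurations. For measurable $H\geq0$ it satisfies, see \cite{KK},
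\begin{equation}\label{Minlos}
\int\sum_{\omega'\subset\omega}H(\omega\setminus\omega',\omega')\lambda(d\omega)=\iint H(\omega,\omega')\lambda(d\omega)\lambda(d\omega').
\end{equation}

Fix $\delta>0$. For $i\in\Z^d$ we set
\[
\Delta_i=\delta i+[0,\delta)^d,\qquad Q_i=\delta i+(-\delta,\delta)^d,\qquad n_i(\gamma)=|\gamma\cap\Delta_i|.
\]
The sets $\Delta_i$ are called \emph{cells}. Note that $y-x\in Q_{l-j}$ if $x\in\Delta_j$ and $y\in\Delta_l$. For sequences indexed by $\Z^d$, such as $n(\gamma)$, we use the pairing $\langle\cdot,\cdot\rangle$, the convolution $*$ and the $\ell^p$-norms $\|\cdot\|_p$. Inequalities between sequences are understood termwise, and numbers are identified with constant sequences.

A \emph{box} is a finite union $\Lambda$ of cells, and $i\in\Lambda$ means $\Delta_i\subset\Lambda$. For a function $F$ defined on $\Gamma_0$ or on $\Gamma$ we write
\[
\gamma_\Lambda=\gamma\cap\Lambda,\qquad F_\Lambda(\gamma)=F(\gamma_\Lambda).
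\]
A bounded measurable $F:\Gamma\to\R$ is called \emph{local} if $F=F_V$ for some box $V$.

\begin{definition}\label{Dmod}
A family $\mathcal M$ of states is \emph{moderate} if, for each $b>0$, there exists $\varrho_b<\infty$ such that
\begin{equation}\label{mod}
\mu\left(e^{\langle\theta,n\rangle}\right)\leq e^{\varrho_b\|\theta\|_1}
\end{equation}
for all $\mu\in\mathcal M$ and all summable $\theta$ with $0\leq\theta\leq b$. A state $\mu$ is moderate if $\{\mu\}$ is.
\end{definition}

For instance, the point mass at any configuration with bounded $n(\gamma)$ is moderate.

\subsection{Correlation functions}

The correlation function $k_\mu:\Gamma_0\to[0,\infty)$ of a state $\mu$, if it exists, is defined by
\[
\int\sum_{\omega\subset\gamma,\ \omega\in\Gamma_0}g(\omega)\,\mu(d\gamma)=\int g\,k_\mu\,d\lambda,\qquad g\geq0 .
\]
Put $e(\vartheta;\omega)=\prod_{x\in\omega}\vartheta(x)$. Expanding the product below and using (\ref{Minlos}), we get for $g,\vartheta\geq0$
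\begin{multline}\label{Palm}
\int\sum_{\omega\subset\gamma,\ \omega\in\Gamma_0}g(\omega)\prod_{x\in\gamma\setminus\omega}(1+\vartheta(x))\,\mu(d\gamma)\\
=\iint g(\omega)k_\mu(\omega\cup\omega')e(\vartheta;\omega')\lambda(d\omega)\lambda(d\omega').
\end{multline}

A state is \emph{sub-Poissonian}, $\mu\in\Pexp$, if $k_\mu(\omega)\leq\varkappa^{|\omega|}$ for some $\varkappa$ and $\lambda$-almost all $\omega$. Such a state is moderate, since (\ref{Palm}) bounds the left-hand side of (\ref{mod}) by $\exp(\varkappa\delta^d\sum_i(e^{\theta_i}-1))$.

We say that $\mu$ obeys \emph{Ruelle's bound} if, for some $A,B>0$ and $\lambda$-almost all $\omega$,
\begin{equation}\label{Ru}
k_\mu(\omega)\leq\exp\left(B|\omega|-A\|n(\omega)\|_2^2\right).
\end{equation}
Then $\mu\in\Pexp$, and a change of $\delta$ affects only the constants. Ruelle \cite{Ru} established this bound for the thermodynamic limits of Gibbs states with superstable lower regular potentials, at every activity and temperature. We use that result only as a source of examples.

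\subsection{The model}

Let $a:\R^d\to[0,\infty)$ and $\phi:\R^d\to(-\infty,+\infty]$ be even and measurable, and let $\phi_\pm=\max\{\pm\phi,0\}$. Introduce the even sequences
\[
\bar a_i=\int_{Q_i}a(x)dx,\quad \hat a_i=\sup_{Q_i}a,\quad \psi_i=\sup_{Q_i}\phi_-,\quad J_i=\sup_{Q_i}\min\{|\phi|,1\}.
\]

\begin{assumption}\label{A}
We have $\alpha:=\int a(x)dx<\infty$. Moreover, for some $\delta>0$ and $K<\infty$,
\begin{equation}\label{core}
\|J\|_1<\infty,\qquad \phi\geq K\ \text{ on }Q_0,\qquad \|\psi\|_1<K .
\end{equation}
\end{assumption}

From now on, $\delta$ and $K$ are as in (\ref{core}). Note that $\|\bar a\|_1=2^d\alpha$, and that the assumption holds for $\beta\phi$, $\beta>0$, if it holds for $\phi$. In \cite{BK} the exponent in (\ref{c}) also contains the term $z=x$. This amounts to replacing $a$ by $ae^{-\phi}$, which is again integrable.

We say that $\phi$ is of \emph{Lennard-Jones type} if it is bounded below, $\|J\|_1<\infty$ for $\delta=1$, and
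\begin{equation}\label{LJtype}
\phi(0)=+\infty,\qquad |x|^d\phi(x)\to+\infty\quad\text{as }x\to0 .
\end{equation}
The condition on $J$ holds if $|\phi(x)|\leq C|x|^{-d-\epsilon}$ for large $|x|$. Every such potential satisfies (\ref{core}) for small $\delta$. Indeed, $\|\psi\|_1=O(\delta^{-d})$, whereas $\delta^d\inf_{Q_0}\phi\to\infty$. Assumption \ref{A} also admits bounded potentials with a high enough core.

Let $y\in\Delta_l$. By (\ref{core}),
\begin{equation}\label{Elow}
E(y,\gamma)\geq Kn_l(\gamma)-(\psi*n(\gamma))_l .
\end{equation}
Next, we have $|e^{-\phi}-1|\leq e^{\phi_-}\min\{|\phi|,1\}$. Passing from $\gamma$ to $\gamma'$ one point at a time, we get
\begin{equation}\label{Ediff}
\left|e^{-E(y,\gamma)}-e^{-E(y,\gamma')}\right|\leq e^{(\psi*n(\gamma\cup\gamma'))_l}\sum_hJ_{l-h}\,n_h(\gamma\triangle\gamma').
\end{equation}
By (\ref{Elow}), the total rate of jumps from $\Delta_j$ to $\Delta_l$ is at most $\bar a_{l-j}n_je^{(\psi*n)_l}$. Hence, for a local $F=F_V$,
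\begin{equation}\label{env}
|LF|\leq2\|F\|_\infty\sum_{j\in V\ \text{or}\ l\in V}\bar a_{l-j}\,n_j\,e^{(\psi*n)_l}.
\end{equation}
On a moderate family, the $L^p$-norms of $n_j$ and of $e^{(\psi*n)_l}$ are bounded uniformly in $j$, $l$ and $\mu$, for each $p<\infty$. In particular, $LF$ is defined almost everywhere, and the right-hand side of (\ref{env}) is bounded in $L^2(\mu)$.

On $N$-point configurations the total jump rate is at most $\alpha N\exp(N\|\psi\|_1)$. Thus $L$ generates a Markov jump process $\eta_t$ on $\Gamma_0$, which we call the \emph{finite system}. Its semigroup is denoted by $P_t$.

\section{The result}

\begin{definition}\label{Dsol}
A \emph{solution} of (\ref{FP}) is a family of states $(\mu_t)_{t\geq0}$, measurable in $t$, such that $\{\mu_t:t\leq T\}$ is moderate for each $T$ and (\ref{FP}) holds for all local $F$ and all $t$.
\end{definition}

Given $\mu_0$ and a box $\Lambda$, let $\eta^\Lambda_t$ be the finite system started from $\gamma_\Lambda$, where $\gamma$ has law $\mu_0$. Its particles move in the whole of $\R^d$. Let $\mu^\Lambda_t$ be the law of $\eta_t^\Lambda$.

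\begin{theorem}\label{T1}
Let Assumption \ref{A} hold and let $\mu_0$ be moderate, for instance sub-Poissonian. Then the following is true.
\begin{itemize}
\item[(a)] Equation (\ref{FP}) has exactly one solution with initial state $\mu_0$.
\item[(b)] There is a Markov process $(\gamma_t)_{t\geq0}$ in $\Gamma$ with marginals $\mu_t$, whose restriction to each box is a right-continuous step function of $t$. For each box $V$ and each $T$, the law of $(\eta^\Lambda_t\cap V)_{t\leq T}$ converges in total variation to that of $(\gamma_t\cap V)_{t\leq T}$ as $\Lambda\uparrow\R^d$.
\item[(c)] There exists $C<\infty$ such that, for all $i$ and $t$,
\[
\Ex\sup_{s\leq t}n_i(\gamma_s)\leq C\log(2+t).
\]
\end{itemize}
\end{theorem}

\begin{theorem}\label{T2}
Let Assumption \ref{A} hold and let $\|\hat a\|_1<\infty$.
\begin{itemize}
\item[(a)] If $\mu_0\in\Pexp$, then each $\mu_t$ has a correlation function. It is essentially bounded on $\{|\omega|\leq N\}$ for each $N$, locally uniformly in $t$.
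\item[(b)] If $\phi$ is of Lennard-Jones type and $\mu_0$ obeys (\ref{Ru}), then there exists $B'$ such that
\begin{equation}\label{Rut}
k_{\mu_t}(\omega)\leq\exp\left(B'(1+t)|\omega|-\tfrac A4\|n(\omega)\|_2^2\right),\qquad t\geq0 .
\end{equation}
In particular, $\mu_t\in\Pexp$ for all $t$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{T3}
Let $d\geq2$, and let $a$ be the indicator of the ball of radius $2$ centered at the origin. There is a finite range potential of Lennard-Jones type, continuous away from the origin, with the following property. If $\mu_0$ is the Poisson state of unit density, then $\mu_t\notin\Pexp$ for every $t>0$.
\end{theorem}

By Theorem \ref{T1}(a), for this potential there is no sub-Poissonian evolution with locally bounded $\varkappa$ which starts from the Poisson state. So the statement of \cite{BK} does not carry over to attraction, and some change of the class of states is unavoidable.

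\begin{remark}
Let $\mu$ be a moderate Gibbs state of $\phi$ with activity $z$. The Georgii-Nguyen-Zessin identity \cite{NZ} gives
\[
\mu(LF)=z\iiint a(x-y)e^{-E(x,\gamma)-E(y,\gamma)}\left[F(\gamma\cup y)-F(\gamma\cup x)\right]dx\,dy\,\mu(d\gamma),
\]
which vanishes by symmetry. By uniqueness, $\mu$ is stationary for our evolution.
\end{remark}

\begin{remark}
Suppose that $\phi=K$ on $Q_0$ and $\phi\leq0$ elsewhere. If $\sum_i\phi_-(\delta i)>K$, then putting $N$ particles at each site of a large part of $\delta\Z^d$ gives a negative energy per particle of order $N$. For such potentials with a slowly varying tail, (\ref{core}) is therefore close to being necessary for thermodynamic stability. Still, (\ref{core}) does not cover every superstable potential, nor the repulsive potentials of \cite{BK} that vanish near the origin. We also leave open whether the particular potential (\ref{LJ}) preserves the whole of $\Pexp$.
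\end{remark}

\section{The Proof of Theorem \ref{T1}}

The proof has three steps. First we bound the occupation numbers of a finite system, uniformly in its size. Then we estimate the influence of a distant change of the initial configuration. This estimate yields both the passage to the infinite system and the uniqueness.

\subsection{The maximum principle}

Choose $K'$ with $\|\psi\|_1<K'<K$, and then $\varepsilon>0$ so small that
\[
w:=\psi/K'+\varepsilon\bar a\qquad\text{satisfies}\qquad\|w\|_1<1 .
\]
Put
\[
G=\sum_{r\geq0}w^{*r},\qquad\kappa=\frac{K-K'}2,\qquad C_0=\frac1{\varepsilon\kappa}.
\]
The sequence $G$ is nonnegative, even and summable. For a finite system we write $\bar n_l(t)=\sup_{s\leq t}n_l(\eta_s)$.

In Section \ref{S5} we will need to \emph{impose} finitely many additional jumps at prescribed times. The particle moved in such a jump may be chosen at random, depending on the past. The next lemma allows for this. In the present section no jumps are imposed, so that $m=0$.

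\begin{lemma}\label{L1}
Let the finite system start from $\eta$, and let at most $m_l$ imposed jumps end in $\Delta_l$. There are counting processes $\xi_l(t)$, $l\in\Z^d$, such that $\xi_l$ increases only at non-imposed jumps into $\Delta_l$, its intensity is at most $C_0e^{-\kappa\xi_l}$, and
\begin{equation}\label{max}
\bar n(t)\leq G*\left(n(\eta)+m+1+\xi(t)\right).
\end{equation}
Moreover, there is $C_1$, depending only on $C_0$ and $\kappa$, such that for all summable $f\geq0$
\begin{gather}
\Ex\,e^{\langle f,\xi(t)\rangle}\leq\exp\left(C_1t\|f\|_1+\kappa^{-1}\|f\|_2^2\right),\label{xi1}\\
\Ex\,\xi_l(t)\leq\kappa^{-1}\log\left(1+C_0e^\kappa t\right).\label{xi2}
\end{gather}
\end{lemma}

\begin{proof}
Call the cell $\Delta_l$ \emph{crowded} if $n_l\geq(w*n)_l$. In that case $(\psi*n)_l\leq K'n_l$ and $(\bar a*n)_l\leq n_l/\varepsilon$. By (\ref{Elow}), particles from other cells enter a crowded cell at a total rate not exceeding
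\begin{equation}\label{entry}
(\bar a*n)_l\,e^{-Kn_l+(\psi*n)_l}\leq\varepsilon^{-1}n_le^{-2\kappa n_l}\leq C_0e^{-\kappa n_l}.
\end{equation}

Call a jump a \emph{record} for $\Delta_l$ if it increases $\bar n_l$. Each record increases $\bar n_l$ by one. Let $\xi_l(t)$ count the non-imposed records up to time $t$ just before which $\Delta_l$ was crowded. Then $\xi_l\leq\bar n_l$. Since a record is possible only when $n_l=\bar n_l$, the bound on the intensity follows from (\ref{entry}).

Consider the last non-imposed record in $[0,t]$ just before which $\Delta_l$ was not crowded. Right after it, $\bar n_l\leq1+(w*\bar n(t))_l$. All later records are either imposed or counted by $\xi_l$. If there is no such record, then $\bar n_l(t)\leq n_l(\eta)+m_l+\xi_l(t)$. In both cases
\[
\bar n(t)\leq n(\eta)+m+1+\xi(t)+w*\bar n(t).
\]
Since $\bar n(t)\leq|\eta|$ and $\|w\|_1<1$, iteration gives (\ref{max}).

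To prove (\ref{xi1}), put $\theta_l=\min\{f_l,\kappa/4\}$. As $\xi_l$ is a nonnegative integer, we have $f_l\xi_l\leq\theta_l\xi_l^2+f_l^2/\kappa$. The bounded process $X_t=\exp(\sum_l\theta_l\xi_l(t)^2)$ has drift at most
\[
X_t\sum_lC_0e^{-\kappa\xi_l}\left(e^{\theta_l(2\xi_l+1)}-1\right)\leq X_t\sum_lC_0\theta_l(2\xi_l+1)e^{\kappa/4-\kappa\xi_l/2}\leq C_1\|f\|_1X_t .
\]
Hence $\Ex X_t\leq e^{C_1t\|f\|_1}$, which yields (\ref{xi1}). Finally, the drift of $e^{\kappa\xi_l}$ is at most $C_0e^\kappa$, and (\ref{xi2}) follows by Jensen's inequality.
\end{proof}

Let $\theta$ be summable with $0\leq\theta\leq b$, and put $f=G*\theta$. Then $f\leq b\|G\|_1$ and $\|f\|_1=\|G\|_1\|\theta\|_1$. By (\ref{max}) and (\ref{xi1}),
\[
\mu^\Lambda_t\left(e^{\langle\theta,n\rangle}\right)\leq\mu_0\left(e^{\langle f,n\rangle}\right)\exp\left(\left(1+C_1t+\kappa^{-1}b\|G\|_1\right)\|f\|_1\right).
\]
Consequently, for a moderate $\mu_0$ and each $T$,
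\begin{equation}\label{unif}
\text{the family }\{\mu_t^\Lambda:\ t\leq T,\ \Lambda\text{ a box}\}\text{ is moderate.}
\end{equation}

\subsection{The comparison lemma}

For $\eta,\eta'\in\Gamma_0$, let $I(\eta,\eta')$ be the set of those $h$ for which $\eta\cap\Delta_h\neq\eta'\cap\Delta_h$.

\begin{lemma}\label{L2}
For each $T$ there are measurable functions $D_{i,h}:\Gamma\to[0,\infty]$, $i,h\in\Z^d$, with the following properties.
\begin{itemize}
\item[(i)] Let $\eta,\eta'\in\Gamma_0$ and $\gamma\in\Gamma$ satisfy $n(\eta)+n(\eta')\leq2n(\gamma)+1$. The finite systems started from $\eta$ and $\eta'$ can be coupled so that, for each $i$, the probability that they differ in $\Delta_i$ at some time $t\leq T$ is at most $\sum_{h\in I(\eta,\eta')}D_{i,h}(\gamma)$.
\item[(ii)] For each moderate family $\mathcal M$ and each $i$,
\[
\sum_h\sup_{\mu\in\mathcal M}\|D_{i,h}\|_{L^2(\mu)}<\infty .
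\]
\end{itemize}
\end{lemma}

\begin{proof}
\emph{The coupling.} A particle $x\in\eta_t\cap\eta'_t$ jumps to $y$ in both systems at the smaller of the two rates. All the remaining jumps are performed by one system only, and we call them \emph{solitary}.

Let $I_0=I(\eta,\eta')$. At each solitary jump, add its starting cell and its target cell to the current set $I_t$. Cells in $I_t$ are called \emph{marked}. The two systems coincide in every unmarked cell. Put $\tau_i=\inf\{t:i\in I_t\}$, so that we have to bound the probability of $\tau_i\leq T$.

Let $\xi$ and $\xi'$ be the processes of Lemma \ref{L1} for the two systems. Their intensity bounds hold in the joint filtration. Set
\begin{gather*}
\nu(t)=n(\eta_t)+n(\eta'_t),\qquad Z(t)=\nu(0)+2+\xi(t)+\xi'(t),\\
G'=G+\psi*G,\qquad Y(t)=G'*Z(t).
\end{gather*}
By (\ref{max}), we have $\nu+\psi*\nu\leq Y$.

\emph{The marking rates.} Suppose that $i\notin I_t$. Let $\rho_t(i,p)$ be the rate of solitary jumps between $\Delta_i$ and $\Delta_p$, in either direction. If $p\in I_t$, we bound it by the rate of all such jumps in both systems:
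\[
\rho_t(i,p)\leq2\bar a_{i-p}\,e^{Y_i+Y_p}.
\]
If $p\notin I_t$, the particles in these two cells are common to both systems, and (\ref{Ediff}) gives
\[
\rho_t(i,p)\leq\bar a_{i-p}\sum_{h\in I_t}(J_{i-h}+J_{p-h})\,e^{Y_i+Y_p+Y_h}.
\]
In the first case we rename $p$ as $h$. Then, for every set $S$ not containing $i$,
\begin{equation}\label{rates}
\sum_{p\notin S}\rho_t(i,p)\leq\sum_{p\notin S\cup I_t}\ \sum_{h\in I_t}q(i,p,h)\,e^{Y_i+Y_p+Y_h},
\end{equation}
where
\[
q(i,p,h)=\bar a_{i-p}(J_{i-h}+J_{p-h})+2\cdot\one_{\{p=i\}}\bar a_{i-h}.
\]
The sum $\bar q:=\sum_{p,h}q(i,p,h)$ is finite and does not depend on $i$.

\emph{The recursion.} For a finite $S\subset\Z^d$ and $i\notin S$, define
\[
\theta^{S,i}=G'*\left(3\cdot\one_S+\one_{\{i\}}\right),\qquad M^{S,i}_t=e^{\langle\theta^{S,i},Z(t)\rangle}=\exp\Big(3\sum_{j\in S}Y_j(t)+Y_i(t)\Big).
\]
With $b=3\|G'\|_1$, we have
\begin{equation}\label{theta}
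\theta^{S,i}\leq b,\qquad\|\theta^{S,i}\|_1\leq b(|S|+1).
\end{equation}
It is essential that the first bound does not depend on $S$.

A transition increases $Z$ in at most one cell, by at most $2$, and each $Z_l$ increases at a rate at most $2C_0$. By (\ref{theta}), the bounded process $M_t^{S,i}e^{-C_2(|S|+1)t}$ is therefore a supermartingale for $C_2=4C_0be^{2b}$. Define
\[
U(S,i,t)=\Ex\left[M^{S,i}_t;\ \tau_i\leq t,\ \tau_i<\tau_j\text{ for all }j\in S\right].
\]
The supermartingale property gives
\begin{equation}\label{U0}
U(S,i,t)\leq e^{C_2(|S|+1)t}\,e^{\langle\theta^{S,i},Z(0)\rangle}.
\end{equation}

Now let $i\notin I_0$. The event in the definition of $U$ is determined at time $\tau_i$. By optional stopping, we may replace $M_t^{S,i}$ in it by $M^{S,i}_{\tau_i}e^{C_2(|S|+1)(t-\tau_i)}$. On this event, a solitary jump between $\Delta_i$ and some $\Delta_p$ occurs at time $\tau_i$. Here $p\notin S$, because $p\in I_{\tau_i}$. The jump multiplies $M^{S,i}$ by at most $e^b$, and no cell of $S\cup\{i\}$ is marked before it. By the compensation formula,
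\[
U(S,i,t)\leq e^b\int_0^te^{C_2(|S|+1)(t-s)}\,\Ex\Big[M^{S,i}_s\sum_{p\notin S}\rho_s(i,p);\ (S\cup\{i\})\cap I_s=\emptyset\Big]ds .
\]
Insert (\ref{rates}) and put $S'=S\cup\{i,p\}$. In each term we have $h\in I_s$ and $S'\cap I_s=\emptyset$. Thus $h\notin S'$, and $\tau_h\leq s<\tau_j$ for all $j\in S'$. Since $p\notin S$, we also have $M_s^{S,i}e^{Y_i+Y_p+Y_h}\leq M_s^{S',h}$. Hence
\begin{equation}\label{rec}
U(S,i,t)\leq e^b\sum_{p\notin S}\ \sum_{h\notin S'}q(i,p,h)\int_0^te^{C_2(|S|+1)(t-s)}\,U(S',h,s)\,ds .
\end{equation}

\emph{The iteration.} A \emph{chain} of length $r\geq0$ from $i$ to $h$ is a sequence $\pi=(i_0,p_0,\dots,i_{r-1},p_{r-1},i_r)$ with $i_0=i$ and $i_r=h$, such that $h$ does not belong to $S_\pi:=\{i_0,p_0,\dots,i_{r-1},p_{r-1}\}$. Put
\[
q_\pi=\prod_{u<r}q(i_u,p_u,i_{u+1}),\qquad\theta_\pi=\theta^{S_\pi,h},\qquad t_r=\frac{(e^bT)^r}{r!}\,e^{C_2(2r+1)T}.
\]
The sum of $q_\pi$ over all chains of length $r$ starting from $i$ is at most $\bar q^{\,r}$, and $\|\theta_\pi\|_1\leq b(2r+1)$.

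The probability of $\tau_i\leq T$ is at most $U(\emptyset,i,T)$. Iterate (\ref{rec}), and apply (\ref{U0}) as soon as the current cell belongs to $I_0$. A chain of length $r$ stopped in this way contributes at most $t_rq_\pi e^{\langle\theta_\pi,Z(0)\rangle}$. Again by (\ref{U0}), the terms not stopped after $r$ steps add up to at most
\[
t_r\,\bar q^{\,r}\exp\left(b(2r+1)\|Z(0)\|_\infty\right),
\]
which tends to zero as $r\to\infty$. Since $Z(0)\leq2n(\gamma)+3$, claim (i) holds with
\[
D_{i,h}(\gamma)=\sum_{r\geq0}t_r\sum_\pi q_\pi\,e^{\langle\theta_\pi,2n(\gamma)+3\rangle},
\]
where $\pi$ runs over the chains of length $r$ from $i$ to $h$.

By (\ref{mod}) and (\ref{theta}), the $L^2(\mu)$-norm of the last exponential is at most $C^{2r+1}$, with $C=\exp(b(3+2\varrho_{4b}))$. By Minkowski's inequality, the sum in (ii) is at most $\sum_rt_r\bar q^{\,r}C^{2r+1}<\infty$.
\end{proof}

For a local $F=F_V$, put $D_h=2\|F\|_\infty\sum_{i\in V}D_{i,h}$. For $s\leq T$ and $\eta,\eta',\gamma$ as in Lemma \ref{L2}(i), we then have
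\begin{equation}\label{Lip}
|P_sF(\eta)-P_sF(\eta')|\leq\sum_{h\in I(\eta,\eta')}D_h(\gamma).
\end{equation}
This allows us to interchange $L$ with the restriction to a large box.

\begin{lemma}\label{L3}
Let $F$ be local, $T<\infty$, and let $\mathcal M$ be moderate. Then
\[
\sup_{s\leq T}\ \sup_{\mu\in\mathcal M}\ \mu\left(\left|L\left((P_sF)_\Lambda\right)-(LP_sF)_\Lambda\right|\right)\to0\qquad\text{as }\Lambda\uparrow\R^d .
\]
\end{lemma}

\begin{proof}
Put $u=P_sF$. We compare the contributions of the jumps from $\Delta_j$ to $\Delta_l$ to $L(u_\Lambda)(\gamma)$ and to $(Lu)(\gamma_\Lambda)$. By (\ref{Lip}), each increment of $u$ that occurs in them is at most $D_j(\gamma)+D_l(\gamma)$ in absolute value.

If $j,l\in\Lambda$, the increments in the two expressions are the same, and the rates are compared by (\ref{Ediff}). Otherwise we bound the two contributions separately. This gives
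\[
|L(u_\Lambda)-(Lu)_\Lambda|\leq\sum_{j,l}\bar a_{l-j}\,n_je^{(\psi*n)_l}(D_j+D_l)\Big(2\cdot\one_{\{j\notin\Lambda\text{ or }l\notin\Lambda\}}+\sum_{h\notin\Lambda}J_{l-h}n_h\Big).
\]
Let $\bar D_h=\sup_{\mu\in\mathcal M}\|D_h\|_{L^2(\mu)}$, which is summable by Lemma \ref{L2}(ii). By H\"older's inequality, the expectation of the right-hand side is at most
\[
C\sum_{j,l}\bar a_{l-j}(\bar D_j+\bar D_l)\Big(\one_{\{j\notin\Lambda\text{ or }l\notin\Lambda\}}+\sum_{h\notin\Lambda}J_{l-h}\Big),
\]
with $C$ independent of $s$, $\mu$ and $\Lambda$. This tends to zero by dominated convergence.
\end{proof}

\subsection{The global solution}

Let $\Lambda\subset\Lambda'$, and apply Lemma \ref{L2} to $\gamma_\Lambda$ and $\gamma_{\Lambda'}$. The total variation distance between the laws of $(\eta_t^\Lambda\cap V)_{t\leq T}$ and $(\eta_t^{\Lambda'}\cap V)_{t\leq T}$ is at most
\[
\sum_{i\in V}\sum_{h\notin\Lambda}\mu_0(D_{i,h}),
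\]
which tends to zero as $\Lambda\uparrow\R^d$. So these laws converge. Their limits are consistent in $V$ and $T$, and they live on the standard Borel spaces of right-continuous step functions. By Kolmogorov's theorem they define a process $\gamma_t$ in $\Gamma$. Let $\mu_t$ be its marginals.

By (\ref{unif}) and Fatou's lemma, $\{\mu_t:t\leq T\}$ is moderate. Indeed, one obtains (\ref{mod}) first for finitely supported $\theta$, and then in general by monotone convergence. Likewise, claim (c) follows from (\ref{max}) and (\ref{xi2}).

Let $F=F_V$ be local. Each $\mu_t^\Lambda$ satisfies (\ref{FP}), since the finite systems do and (\ref{env}) justifies the averaging over $\gamma$. Take Lemma \ref{L3} with $s=0$. It shows that $(LF)_{\Lambda'}\to LF$ in $L^1$ as $\Lambda'\uparrow\R^d$, uniformly over the states $\mu_s^\Lambda$ and $\mu_s$ with $s\leq T$. Each $(LF)_{\Lambda'}$ depends on $\gamma_{\Lambda'}$ only and is uniformly bounded in $L^2$. Thus the convergence in total variation gives $\mu_s^\Lambda(LF)\to\mu_s(LF)$, boundedly in $s\leq T$. Therefore $(\mu_t)$ is a solution.

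It remains to check the Markov property. Let $\Phi$ be a bounded functional of the trajectory in a box up to time $t$. For the finite system,
\[
\Ex\left[\Phi\,F(\eta^\Lambda_{t+s})\right]=\Ex\left[\Phi\,P_sF(\eta^\Lambda_t)\right].
\]
By (\ref{Lip}) and (\ref{unif}), replacing $P_sF$ by $(P_sF)_{\Lambda'}$ changes the right-hand side by an amount which tends to zero as $\Lambda'\uparrow\R^d$, uniformly in $\Lambda$. Also by (\ref{Lip}), the functions $(P_sF)_{\Lambda'}$ converge in $L^1(\mu_t)$ to some $H$. Letting first $\Lambda$ and then $\Lambda'$ grow, we get $\Ex[\Phi F(\gamma_{t+s})]=\Ex[\Phi H(\gamma_t)]$. This proves (b).

\subsection{The uniqueness}

Let $(\tilde\mu_s)$ be any solution with $\tilde\mu_0=\mu_0$. Fix $t$, a local $F=F_V$ and a box $\Lambda\supset V$. Put $u^s=P_{t-s}F$, so that $\partial_su^s=-Lu^s$ on $\Gamma_0$. The functions $u^s_\Lambda$ are local. Hence, for $0\leq s<s'\leq t$,
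\begin{equation}\label{step}
\tilde\mu_{s'}(u_\Lambda^{s'})-\tilde\mu_s(u^s_\Lambda)=\int_s^{s'}\left[\tilde\mu_r\left(L(u^{s'}_\Lambda)\right)-\tilde\mu_s\left((Lu^r)_\Lambda\right)\right]dr .
\end{equation}

We sum (\ref{step}) over a partition of $[0,t]$ and let the mesh tend to zero. In the first term, $s'$ may be replaced by $r$ in the limit. This follows by dominated convergence from (\ref{env}), since $u^s(\eta)$ is bounded and continuous in $s$.

In the second term, $s$ may also be replaced by $r$. Indeed, by (\ref{FP}) and (\ref{env}), the $\tilde\mu_s$-law of $\gamma_\Lambda$ is Lipschitz in $s$ in total variation. The functions $(Lu^r)_\Lambda$ depend on $\gamma_\Lambda$ only and are uniformly bounded in $L^2$. So the error is $O(|r-s|^{1/2})$ by the Cauchy-Schwarz inequality. We arrive at
\[
\tilde\mu_t(F)-\mu_t^\Lambda(F)=\int_0^t\tilde\mu_r\left(L(u^r_\Lambda)-(Lu^r)_\Lambda\right)dr .
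\]
By Lemma \ref{L3}, the right-hand side tends to zero as $\Lambda\uparrow\R^d$. Thus $\tilde\mu_t(F)=\mu_t(F)$ for all local $F$, and $\tilde\mu_t=\mu_t$. This completes the proof of Theorem \ref{T1}. \qed

\section{The Proofs of Theorems \ref{T2} and \ref{T3}}\label{S5}

\subsection{The last jumps}

We begin with Theorem \ref{T2}. Consider the finite system started from $\eta$, and let $g\geq0$ be measurable on $\Gamma_0$. Each point of $\eta_t$ either is occupied by a particle which has never jumped, or is the end of the last jump of a particle. Therefore
\begin{equation}\label{last}
\sum_{\omega\subset\eta_t}g(\omega)\leq\sum_{\omega_0\subset\eta}\ \sum_{N\geq0}\ {\sum}^*\,g(\omega_0\cup\{y_1,\dots,y_N\}).
\end{equation}
Here $\sum^*$ runs over the sequences of jumps $x_r\to y_r$, $r\leq N$, made at times $s_1<\dots<s_N\leq t$ and such that $y_1,\dots,y_{r-1}\in\eta_{s_r-}\setminus x_r$ for each $r$.

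Given $y_1,\dots,y_N$, let $c_r(\zeta)$ be the sum of $c(x,y_r,\zeta)$ over those $x\in\zeta$ for which $y_1,\dots,y_{r-1}\in\zeta\setminus x$. Put $\omega_1=\{y_1,\dots,y_N\}$. By the compensation formula and the Markov property, applied $N$ times, the expectation of $\sum^*$ equals
\begin{equation}\label{comp}
\int_{0<s_1<\dots<s_N\leq t}\int_{(\R^d)^N}g(\omega_0\cup\omega_1)\,\Ex^{s,y}\Big[\prod_{r=1}^Nc_r(\eta_{s_r-})\Big]dy\,ds .
\end{equation}
Under $\Ex^{s,y}$, a jump to $y_r$ is imposed at time $s_r$. The particle $x$ to be moved is chosen among those entering $c_r$, with probability proportional to $c(x,y_r,\eta_{s_r-})$. No jump is imposed if $c_r$ vanishes.

If $y_r\in\Delta_l$, then
\[
c_r(\zeta)\leq(\hat a*n(\zeta))_l\,\exp\Big((\psi*n(\zeta))_l-\sum_{u<r}\phi_+(y_r-y_u)\Big).
\]
Introduce
\[
m=n(\omega_1),\qquad f=G*(\hat a+\psi)*m,\qquad R(\omega_1)=\sum_{\{y,y'\}\subset\omega_1}\phi_+(y-y').
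\]
By Young's inequality for convolutions,
\begin{equation}\label{f}
\|f\|_1\leq C|\omega_1|,\qquad\|f\|_2\leq C\|m\|_2 .
\end{equation}
Using $v\leq e^v$ and (\ref{max}), we obtain
\[
\prod_rc_r(\eta_{s_r-})\leq\exp\left(-R(\omega_1)+\langle f,n(\eta)+m+1+\xi(t)\rangle\right).
\]
By (\ref{xi1}) and (\ref{f}), the expectation in (\ref{comp}) is at most
\[
\exp\left(-R(\omega_1)+\langle f,n(\eta)\rangle+C\|m\|_2^2+C(1+t)|\omega_1|\right).
\]
The integration over the times gives $t^N/N!\leq e^{tN}/N!$.

Now take $\eta=\gamma_\Lambda$, bound the result by the same expression with $\gamma$ in place of $\gamma_\Lambda$, and integrate with respect to $\mu_0$. We regard $f$ as a function on $\R^d$ which is constant on cells. By (\ref{Palm}) with $\vartheta=e^f-1$, and by (\ref{Minlos}),
\begin{equation}\label{kbound}
\int\sum_{\omega\subset\zeta}g(\omega)\,\mu_t^\Lambda(d\zeta)\leq\int g(\omega)\sum_{\omega_1\subset\omega}\Xi(\omega\setminus\omega_1,\omega_1)\,\lambda(d\omega),
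\end{equation}
where
\begin{multline}\label{Xi}
\Xi(\omega_0,\omega_1)=\exp\left(-R(\omega_1)+\langle f,n(\omega_0)\rangle+C\|m\|_2^2+C(1+t)|\omega_1|\right)\\
\times\int k_{\mu_0}(\omega_0\cup\omega')\,e(e^f-1;\omega')\,\lambda(d\omega').
\end{multline}
By Theorem \ref{T1}(b) and Fatou's lemma, (\ref{kbound}) holds for $\mu_t$ if $g$ is supported on the configurations in a box. It then holds for all $g\geq0$ by monotone convergence. Hence $k_{\mu_t}$ exists and
\begin{equation}\label{kt}
k_{\mu_t}(\omega)\leq\sum_{\omega_1\subset\omega}\Xi(\omega\setminus\omega_1,\omega_1),
\end{equation}
provided that the right-hand side is locally integrable.

\subsection{The Ruelle bound}

If $k_{\mu_0}(\omega)\leq\varkappa^{|\omega|}$, then the integral in (\ref{Xi}) is at most
\[
\varkappa^{|\omega_0|}\exp\Big(\varkappa\delta^d\sum_i(e^{f_i}-1)\Big).
\]
By (\ref{f}), $\Xi$ is then bounded in terms of $|\omega_0|$, $|\omega_1|$ and $t$ only. This proves Theorem \ref{T2}(a).

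Now assume (\ref{Ru}), and put $z=\delta^de^B$. We have $\|n(\omega_0\cup\omega')\|_2^2\geq\|n(\omega_0)\|_2^2+\|n(\omega')\|_2^2$. So the integral in (\ref{Xi}) is at most
\[
e^{B|\omega_0|-A\|n(\omega_0)\|_2^2}\prod_i\sum_{N\geq0}\frac{z^N(e^{f_i}-1)^N}{N!}\,e^{-AN^2}.
\]
The $i$-th factor does not exceed $\exp(2zf_i+f_i^2/4A)$. For $f_i\leq1$ this follows from $e^{f_i}-1\leq2f_i$, and for $f_i>1$ from $f_iN-AN^2\leq f_i^2/4A$. Furthermore,
\[
\langle f,n(\omega_0)\rangle\leq\frac A2\|n(\omega_0)\|_2^2+\frac{\|f\|_2^2}{2A}.
\]
Together with (\ref{f}), this gives a constant $C_3$ such that
\begin{equation}\label{Xi2}
\log\Xi\leq B|\omega_0|-\frac A2\|n(\omega_0)\|_2^2+C_3\|m\|_2^2+C_3(1+t)|\omega_1|-R(\omega_1).
\end{equation}

It remains to use the singularity of the core. Divide each cell into $u^d$ equal cubes. By (\ref{LJtype}), there are finite $K_u$ with $K_u/u^d\to\infty$ such that $\phi(x-y)\geq K_u$ whenever $x$ and $y$ lie in the same small cube. Counting the pairs inside the small cubes and using the Cauchy-Schwarz inequality, we get
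\[
R(\omega_1)\geq\frac{K_u}{2u^d}\|m\|_2^2-\frac{K_u}2|\omega_1| .
\]
Choose $u$ such that $K_u/2u^d\geq C_3+A/2$. For $\omega=\omega_0\cup\omega_1$, the bound (\ref{Xi2}) then yields
\[
\log\Xi\leq C(1+t)|\omega|-\frac A2\left(\|n(\omega_0)\|_2^2+\|m\|_2^2\right)\leq C(1+t)|\omega|-\frac A4\|n(\omega)\|_2^2 .
\]
The sum in (\ref{kt}) has $2^{|\omega|}$ terms, and (\ref{Rut}) follows. This completes the proof of Theorem \ref{T2}. \qed

\subsection{The loss of the sub-Poissonian property}

We turn to Theorem \ref{T3}. The mechanism is as follows. A dense cluster cannot move, and it creates a deep narrow well beyond the range of its own jumps. The particles lying near the well are then pressed into a very small set.

\emph{The potential.} Let $B(x,r)$ denote the open ball with center $x$ and radius $r$. Put $\sigma=1/(4d+8)$ and $x_*=(10,0,\dots,0)$. Take a continuous $\chi:\R^d\to[0,1]$ which equals $1$ on $B(0,1/2)$ and vanishes outside $B(0,1)$. For $|x|<1$, set
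\[
v(x)=\chi(x)\left(1-\left[\log(e/|x^1|)\right]^{-\sigma}\right),
\]
where $x^1$ is the first coordinate of $x$ and the bracket term is zero for $x^1=0$. Set $v=0$ elsewhere. Then $v$ is continuous and $0\leq v\leq1$. Define
\[
\phi(x)=\left((5/|x|)^{d+1}-1\right)_+-v(x-x_*)-v(-x-x_*).
\]
This potential is of Lennard-Jones type and has range $11$. It is nonnegative for $|x|\leq9$, and $\phi(x)\geq1/2$ for $|x|\leq4$.

Fix $t>0$. For a large integer $N$, put
\[
\ell=N^{1-\sigma},\quad M=\lfloor N^{2\sigma}\rfloor,\quad W=B(x_*,1),\quad\Sigma=\{y\in W:|y^1-10|\leq e^{-\ell}\}.
\]
By the uniform continuity of $v$, there is a ball $W_0$, centered at $0$ and of radius less than $1/2$, such that for any $z_1,\dots,z_N\in W_0$ and all $y$
\begin{equation}\label{well}
\Big|\sum_rv(y-z_r-x_*)-Nv(y-x_*)\Big|\leq1 .
\end{equation}
Let $\mathcal A$ be the event that $W_0$ contains at least $N$ particles and $\Sigma$ contains at least $M$. Below, $c$ and $C$ are positive constants independent of $N$, and $|\cdot|$ also denotes volume.

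\emph{The inner system.} Consider the finite system consisting of $N$ particles in $W_0$ and $M$ particles in $W$. Call a jump \emph{forbidden} if it moves a particle of $W_0$, or takes a particle out of $W$. At the target of a jump of the first kind, the energy is at least $(N-1)/2-M\geq0$. At the target of a jump of the second kind, it is at least $-1$ by (\ref{well}). So the total rate of forbidden jumps is at most $\alpha(N+eM)$. It follows that
\begin{equation}\label{conf}
\mathrm{Prob}(\text{no forbidden jump in }[0,t],\ \eta_t\in\mathcal A)\geq e^{-\alpha(N+eM)t}\,\mathrm{Prob}'(\eta_t\in\mathcal A),
\end{equation}
where $\mathrm{Prob}'$ refers to the process with the forbidden jumps suppressed.

In that process, a particle of $W$ can jump to any point of $W$, and the other particles of $W$ repel it. By (\ref{well}), it jumps to $W\setminus\Sigma$ at a rate at most
\[
r_-=C\exp\left(N-N(1+\ell)^{-\sigma}\right).
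\]
Now consider the slab $\{y\in B(x_*,1/2):|y^1-10|\leq e^{-2\ell}\}$, which lies in $\Sigma$ and has volume at least $ce^{-2\ell}$. A ball of radius $r$ meets it in a set of volume at most $Cr^{d-1}e^{-2\ell}$. Since $d\geq2$, for a small enough $c$ at least half of the slab lies at distance at least $c/M$ from the other particles of $W$. On that part their total repulsion is at most $CM^{d+2}\leq CN^{1/2}$. Hence the particle jumps to $\Sigma$ at a rate at least
\[
r_+=c\exp\left(-2\ell+N-N(1+2\ell)^{-\sigma}-CN^{1/2}\right).
\]
As $N\to\infty$,
\[
N\left[(1+\ell)^{-\sigma}-(1+2\ell)^{-\sigma}\right]\sim(1-2^{-\sigma})N^{1-\sigma+\sigma^2},
\]
which dominates both $\ell$ and $N^{1/2}$. So $r_-/r_+\leq e^{-\ell}$ and $r_+\geq e^{N/2}$ for large $N$.

The probability $p(s)$ that a given particle of $W$ lies outside $\Sigma$ at time $s$ satisfies $p'\leq-r_+p+r_-$. Thus $p(t)\leq e^{-r_+t}+e^{-\ell}$. Summing over the $M$ particles, we find that $\mathrm{Prob}'(\eta_t\in\mathcal A)\geq1/2$ for large $N$.

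\emph{The outer system.} Let $\Lambda_0\supset B(0,30)$ be a box, let $\Lambda\supset\Lambda_0$, and consider the finite system started from $\gamma_{\Lambda\setminus\Lambda_0}$. Compare it with the empty system by means of Lemma \ref{L2}. It follows that $\Lambda_0$ can be chosen so large that, for every $\Lambda\supset\Lambda_0$, this system does not visit $B(0,30)$ during $[0,t]$ with probability at least $1/2$. This choice does not depend on $N$.

\emph{The conclusion.} Under the Poisson state, $\gamma_{\Lambda_0}$ consists of exactly $N$ points in $W_0$ and $M$ points in $W$ with probability
\[
e^{-|\Lambda_0|}\,\frac{|W_0|^N|W|^M}{N!\,M!},
\]
and it is independent of $\gamma_{\Lambda\setminus\Lambda_0}$. The inner and outer particles do not affect each other's rates until a forbidden jump occurs or an outer particle enters $B(0,30)$. Up to that moment they evolve as two independent finite systems. By (\ref{conf}) we therefore have, uniformly in $\Lambda\supset\Lambda_0$,
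\[
\mu_t^\Lambda(\mathcal A)\geq e^{-CN}\,\frac{|W_0|^N|W|^M}{N!\,M!}.
\]
By Theorem \ref{T1}(b), the same bound holds for $\mu_t(\mathcal A)$.

Suppose that $k_{\mu_t}(\omega)\leq\varkappa^{|\omega|}$. Then
\[
\mu_t(\mathcal A)\leq\varkappa^{N+M}\,\frac{|W_0|^N|\Sigma|^M}{N!\,M!}.
\]
Since $|\Sigma|\leq Ce^{-\ell}$, the two bounds give $M\ell\leq CN$ for all large $N$. This is impossible, as $M\ell\sim N^{1+\sigma}$. Hence $\mu_t\notin\Pexp$, and Theorem \ref{T3} is proved. \qed

\end{document}
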